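\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bb}{{\rm b}}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title[Topological lower bounds: a short proof]
{A short proof of topological lower bounds for algebraic computation trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification 68Q17, 14P25}

\begin{abstract}
We give a short proof of the Gabrielov--Vorobjov lower bound for algebraic computation trees.
If a division-free tree of height $k$ decides membership in an arbitrary semialgebraic set
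$\Sigma \subset \Real^n$, then
$$k \ge \frac{\log_9 \bb_m(\Sigma)-n}{m+1},$$
where $\bb_m$ is the $m$-th singular Betti number.
The proof needs only triangulation, the Mayer--Vietoris sequence, and Milnor's bound for quadratic equations.
It uses neither the theorem on approximation by compact families nor Yao's lower bound.

For a coordinate projection $\rho$ the same method gives
$$k \ge \frac{\log_9 \bb_m(\rho(\Sigma))}{m+1}-2n,$$
where the earlier bound had the denominator $(m+1)^2$.

An example shows that the denominator $m+1$ has the right order in both inequalities.
\end{abstract}
\maketitle

\section{Introduction}

A semialgebraic set with complicated topology cannot be recognized by a shallow {\em algebraic computation tree}.
Ben-Or \cite{BenOr} and Yao \cite{Yao} turned this principle into lower bounds, and Gabrielov and Vorobjov
\cite{GV17} extended it to singular Betti numbers of arbitrary semialgebraic sets.
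Our purpose is to prove their theorem directly from classical facts.
We first fix the model.

\begin{definition}
An algebraic computation tree with inputs $X_1, \ldots, X_n$, $n \ge 1$, is a finite rooted tree whose inner
vertices are of two kinds.
A {\em computation vertex} $v$ has one child and performs an assignment $Y_v=a \ast b$, where
$\ast \in \{+,-,\times\}$.
A {\em branch vertex} $v$ tests an operand $a$, and has three outgoing edges, for $a=0$, $a>0$ and $a<0$.
Every operand is a real constant, an input, or the result of an earlier assignment on the path from the root.
Thus the operand tested at a branch vertex $v$ is a polynomial $f_v$ in the inputs.

The {\em leaf set} $L_w \subset \Real^n$ of a leaf $w$ consists of the points at which all polynomials tested on
the path to $w$ have the signs prescribed by that path.
Leaves are labelled Yes or No, and the tree {\em decides membership} in the union of the Yes leaf sets.
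The {\em height} is the largest number of inner vertices on a path from the root.
\end{definition}

As in \cite{GV17}, excluding division loses no generality: storing numerators and denominators separately
multiplies the height by at most an absolute constant.

Let $k$ be the height of a tree deciding membership in $\Sigma \subset \Real^n$, and let $c_1,\ c_2$ stand for
absolute positive constants.
Ben-Or proved that $k \ge c_1 \log \bb_0(\Sigma)-c_2n$.
For bounded locally closed $\Sigma$, Yao replaced $\bb_0(\Sigma)$ by the sum of the Borel--Moore Betti numbers.
The main theorem of \cite{GV17} states that, for every semialgebraic $\Sigma$ and every $m \ge 0$,
\begin{equation}\label{eq:GV}
k \ge \frac{c_1 \log \bb_m(\Sigma)}{m+1}-c_2n,
\end{equation}
where $\bb_m$ refers to singular homology.
Its companion for a coordinate projection $\rho:\> \Real^n \to \Real^{n-r}$ is
\begin{equation}\label{eq:GVproj}
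k \ge \frac{c_1 \log \bb_m(\rho(\Sigma))}{(m+1)^2}-\frac{c_2n}{m+1}.
\end{equation}

The only earlier proof of (\ref{eq:GV}) known to us is the original one, which has three steps.
First, $\Sigma$ is replaced by a compact set depending on $2m+2$ parameters of different orders of magnitude.
That this does not decrease $\bb_m$ is the main theorem of \cite{GV09}, whose proof requires a long analysis of
nerves of coverings.
Second, the tree is rebuilt so as to recognize the compact set.
Third, Yao's theorem is applied to the new tree.

We need none of these steps.
The set $\Sigma$ lies between a compact set $K$ and an open set $V$, both inclusions being homotopy equivalences.
Hence {\em every} set $T$ with $K \subset T \subset V$ satisfies $\bb_m(T) \ge \bb_m(\Sigma)$, and we only
have to arrange two inclusions.
Going through the Yes leaves in a suitable order, we obtain such a $T$ by compactness, as a union of one
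``box'' for each leaf.
The Mayer--Vietoris inequality bounds $\bb_m(T)$ through intersections of at most $m+1$ boxes.
Each of these involves at most $m+1$ paths of the tree, and Milnor's bound finishes the proof.

Several ingredients are borrowed.
The retraction in Lemma~\ref{le:between} is classical (see \cite{DK}); Mansfield and Vorobjov
\cite[proof of Lemma~2.6]{MV} apply it to a set and to its open neighbourhood, as we do, in order to prove
Alexander duality.
Thickening sign conditions by different amounts is an idea of \cite{GV05, GV09}.
The reduction to quadratic equations is Ben-Or's \cite{BenOr}, and bounding a single Betti number through
intersections of few sets follows Basu \cite{Basu}.
Lemma~\ref{le:descent} is a form of an inequality of Gabrielov, Vorobjov and Zell \cite{GVZ}.
What we add is the placing of few boxes between $K$ and $V$ (Lemmas~\ref{le:cover} and \ref{le:coverproj}).

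The proof of (\ref{eq:GV}) consists of Sections~\ref{sub:upper}, \ref{sub:between} and \ref{sec:general}.
In Section~\ref{sec:proj} we prove a stronger form of (\ref{eq:GVproj}), and in Section~\ref{sec:appl} we show that
the denominator $m+1$ is necessary.

\section{Topological tools}

Homology is singular, with coefficients in any fixed field.
We write $\bb_m(X):=\dim H_m(X)$ and $\bb(X):=\sum_m \bb_m(X)$.
The field $\mathbb Q$ accounts for ranks of integral homology groups.
Coefficients in another fixed Abelian group only multiply these ranks by the rank of that group.

\subsection{Upper bounds on Betti numbers}\label{sub:upper}

\begin{proposition}[\cite{Milnor}, Theorem~2]\label{pr:milnor}
If $Z \subset \Real^N$ is defined by any number of polynomial equations of degrees at most $d$, then
$\bb(Z) \le d(2d-1)^{N-1}$.
In particular, $\bb(Z) \le 3^N$ when $d=2$.
\end{proposition}

\begin{proposition}[Mayer--Vietoris inequality, see \cite{Basu}]\label{pr:mv}
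For compact semialgebraic sets $B_1, \ldots, B_M \subset \Real^n$,
$$\bb_m(B_1 \cup \cdots \cup B_M) \le
\sum_{\substack{J \subset \{1, \ldots, M\}\\ 1 \le |J| \le m+1}} \bb_{m+1-|J|}\Big(\bigcap_{j \in J}B_j\Big).$$
\end{proposition}

This follows by induction on $M$ from the inequality $\bb_m(A \cup B) \le \bb_m(A)+\bb_m(B)+\bb_{m-1}(A \cap B)$,
given by the Mayer--Vietoris sequence.

\subsection{A compact subset and an open neighbourhood}\label{sub:between}

The triangulation theorem \cite[Theorem~9.2.1]{BCR} says that a compact semialgebraic set is semialgebraically
homeomorphic to a finite simplicial complex, in such a way that finitely many given semialgebraic subsets become
unions of open simplices.

\begin{lemma}\label{le:between}
For every semialgebraic $S \subset \Real^n$ there are a compact semialgebraic set $K$ and an open set
$V \subset \Real^n$ such that $K \subset S \subset V$ and both inclusions are homotopy equivalences.
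\end{lemma}

\begin{proof}
Triangulate the sphere $\Real^n \cup \{\infty\}$ compatibly with $S$ and $\{\infty\}$.
Let $c_\sigma$ be the barycentre of an open simplex $\sigma$.
Using coordinates in the barycentric subdivision, write each point as $\x=\sum_\sigma t_\sigma c_\sigma$.
The simplices $\sigma$ with $t_\sigma>0$ form a chain of faces, and $\x$ lies in the largest of them.
Therefore, setting
$$\lambda(\x):=\sum_{\sigma \subset S}t_\sigma, \qquad K:=\{\lambda=1\}, \qquad V:=\{\lambda>0\},$$
we have $K \subset S \subset V \subset \Real^n$, with $K$ compact and $V$ open.

For $\x \in V$, multiply the coordinates $t_\sigma$ with $\sigma \not\subset S$ by $u \in [0,1]$, and then rescale
all coordinates to have sum $1$.
As $u$ goes from $1$ to $0$, this is a deformation retraction of $V$ onto $K$.
If $\x$ lies in a simplex $\sigma \subset S$, then $t_\sigma$ stays positive, so the point stays in $\sigma$.
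Hence the same homotopy retracts $S$ onto $K$.
\end{proof}

\section{General lower bounds}\label{sec:general}

In this section and the next, $\mathcal T$ is an algebraic computation tree of height $k$ deciding membership in
$\Sigma \subset \Real^n$.
It has at most $3^k$ leaves.

\begin{theorem}\label{th:main}
For every $m \ge 0$ we have $\bb_m(\Sigma) \le 9^{(m+1)k+n}$, that is,
$$k \ge \frac{\log_9 \bb_m(\Sigma)-n}{m+1}.$$
In particular, (\ref{eq:GV}) holds.
\end{theorem}

For a leaf $w$, let $P_w$ consist of the coordinates $X_1, \ldots, X_n$ and of the polynomials tested on the path
to $w$.
A {\em box} is either the empty set or a set of the form
$$\{\x \in \Real^n|\> \alpha_f \le f(\x) \le \beta_f \text{ for all } f \in P_w\}$$
for some leaf $w$ and some real numbers $\alpha_f \le \beta_f$.
Boxes are compact.

\begin{lemma}\label{le:box}
If $C \subset L_w \subset V$, with $C$ compact and $V$ open, then there is a box $B \subset V$ whose interior
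contains $C$.
\end{lemma}

\begin{proof}
We may assume that $C \neq \emptyset$.
For $\eps \ge 0$ let $B(\eps)$ be the box for $w$ with $\alpha_f=\min_C f-\eps$ and $\beta_f=\max_C f+\eps$.
If $f$ is tested on the path to $w$, then $\min_C f$ and $\max_C f$ both have the prescribed sign.
So $B(0) \subset L_w \subset V$.
The nested compact sets $B(\eps) \setminus V$, $\eps>0$, thus have empty intersection, and one of them is empty.
The corresponding $B(\eps)$ is the required box.
\end{proof}

\begin{lemma}\label{le:cover}
If $K \subset \Sigma \subset V$, with $K$ compact and $V$ open, then there is a union $T$ of at most $3^k$ boxes
such that $K \subset T \subset V$.
\end{lemma}

\begin{proof}
Order the edges leaving each branch vertex so that the edge ``$=0$'' comes first.
List the Yes leaf sets as $L_1, \ldots, L_M$ in the resulting lexicographic order of paths.
Then
\begin{equation}\label{eq:order}
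\overline{L_j} \cap L_i=\emptyset \quad \text{for}\quad i>j.
\end{equation}
Indeed, at the vertex where the two paths separate, the later one takes an edge marked by a strict inequality.
This inequality defines an open set which contains $L_i$ and misses $L_j$.

We choose boxes $B_1, \ldots, B_M \subset V$ in turn, so that
$U_j:=\Int B_1 \cup \cdots \cup \Int B_j$ contains $K \cap (L_1 \cup \cdots \cup L_j)$.
Start with $U_0=\emptyset$.
Given $U_{j-1}$, consider the compact set
$$C:=(K \cap \overline{L_j}) \setminus U_{j-1} \subset \Sigma.$$
It misses $L_i$ for $i<j$ by the choice of $U_{j-1}$, and for $i>j$ by (\ref{eq:order}).
Hence $C \subset L_j$, and Lemma~\ref{le:box} gives a box $B_j \subset V$ with $C \subset \Int B_j$.
Then $U_j$ contains $K \cap L_j$, as required.
Finally, put $T:=B_1 \cup \cdots \cup B_M$.
\end{proof}

\begin{lemma}\label{le:quadratic}
If $A$ is an intersection of $s \ge 1$ boxes, then $\bb(A) \le 3^{sk+2n}$.
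\end{lemma}

\begin{proof}
We may assume that $A \neq \emptyset$.
For each computation vertex $v$ on the $s$ paths, introduce the variable $Y_v$ and the equation $Y_v=a \ast b$.
Merge the $s$ bounds on each coordinate $X_i$ into a single interval.
The conditions defining $A$ now read $\alpha \le y \le \beta$, where $y$ is a variable or a constant, with one
condition for each coordinate and one for each branch vertex of each path.
Replace every such condition by the equation
$$z^2=(y-\alpha)(\beta-y),$$
with its own new variable $z$.

We obtain an algebraic set $Z$ defined by equations of degrees at most $2$.
There are two variables for each coordinate and at most one for each inner vertex of each path, so at most $sk+2n$
in all.
The projection of $Z$ to the input coordinates maps $Z$ onto $A$.
It has a continuous section: perform the assignments and take every $z \ge 0$.
Hence $\bb(A) \le \bb(Z) \le 3^{sk+2n}$ by Proposition~\ref{pr:milnor}.
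\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $K \subset \Sigma \subset V$ from Lemma~\ref{le:between}, and $T$ from Lemma~\ref{le:cover}.
The isomorphism $H_m(K) \to H_m(V)$ factors through $H_m(T)$, so $\bb_m(\Sigma)=\bb_m(V) \le \bb_m(T)$.
Apply Proposition~\ref{pr:mv} to the boxes forming $T$.
Every index set $J$ is the set of entries of an $(m+1)$-tuple, so the sum has at most $3^{(m+1)k}$ terms.
By Lemma~\ref{le:quadratic}, each term is at most $3^{(m+1)k+2n}$.
Therefore $\bb_m(\Sigma) \le 9^{(m+1)k+n}$.
\end{proof}

\begin{remark}
An open subset of $\Real^n$ has no homology in degrees $m \ge n$, so the theorem gives
$\bb(\Sigma) \le n\,9^{n(k+1)}$.
This recovers the bound $k=\Omega(\log \bb(\Sigma)/n)$, also proved in \cite{GV17}.
\end{remark}

\section{Projections}\label{sec:proj}

\begin{theorem}\label{th:proj}
Let $\rho:\> \Real^n \to \Real^{n-r}$ forget the last $r$ coordinates.
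For every $m \ge 0$ we have $\bb_m(\rho(\Sigma)) \le 9^{(m+1)(k+2n)}$, that is,
$$k \ge \frac{\log_9 \bb_m(\rho(\Sigma))}{m+1}-2n.$$
\end{theorem}

Dividing by $m+1$ and using $k \ge k/(m+1)$ gives (\ref{eq:GVproj}).

Projections of leaf sets need not satisfy (\ref{eq:order}), so we use induction on dimension in place of the order
of the leaves.
Each leaf is now thickened several times, as in \cite{GV09}.

\begin{lemma}\label{le:coverproj}
Let $K \subset \rho(\Sigma) \subset V$, with $K$ compact semialgebraic and $V$ open in $\Real^{n-r}$.
Then there are at most $(n+1)3^k$ boxes $B_j \subset \rho^{-1}(V)$ such that the open sets $\rho(\Int B_j)$
cover $K$.
\end{lemma}

\begin{proof}
A semialgebraic surjection has a semialgebraic section, and a semialgebraic map is continuous on each piece of some
finite semialgebraic partition of its domain \cite[Ch.~6, (1.2) and Ch.~3, (2.11)]{vdD}.
So there are a map $g:\> K \to \Sigma$ with $\rho \circ g={\rm id}$, and a triangulation of $K$, such that $g$ maps
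each open simplex continuously into a single Yes leaf set.

For $d=0, \ldots, n$ in turn, we cover the $d$-skeleton by adding at most $3^k$ boxes.
Let $U$ be the union of the sets $\rho(\Int B_j)$ chosen so far; it contains all simplices of dimension less
than $d$.
For an open $d$-simplex $\sigma$, the set $\sigma \setminus U=\overline\sigma \setminus U$ is compact.
Hence $g(\sigma \setminus U)$ is a compact subset of one Yes leaf set.
For each Yes leaf $w$, apply Lemma~\ref{le:box} to the union of those sets $g(\sigma \setminus U)$ which lie in
$L_w$, and to the open set $\rho^{-1}(V)$.
The projections of the interiors of the new boxes cover all the sets $\sigma \setminus U$.
\end{proof}

For completeness we also prove the form of \cite[Theorem~1]{GVZ} that we need, by the standard double complex
argument.
For a continuous map $\pi:\> X \to V$ let
$$W_p:=\{(\x_0, \ldots, \x_p) \in X^{p+1}|\> \pi(\x_0)= \cdots =\pi(\x_p)\}.$$

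\begin{lemma}\label{le:descent}
Let $K \subset V$ be such that $H_m(K) \to H_m(V)$ is onto, and suppose that $\pi$ has a continuous section over a
neighbourhood of each point of $K$.
Then $\bb_m(V) \le \sum_{p+q=m}\bb_q(W_p)$.
\end{lemma}

\begin{proof}
Let $A_\ast \subset C_\ast(V)$ be the subcomplex spanned by the singular simplices that lift to $X$.
Every class in $H_m(V)$ is represented by a cycle in $K$, which belongs to $A_m$ after sufficiently many barycentric
subdivisions.
So $\bb_m(V) \le \dim H_m(A_\ast)$.

Consider the double complex $C_q(W_p)$, whose differential in $p$ is the alternating sum of the maps omitting one
entry.
A singular simplex in $W_p$ is a $(p+1)$-tuple of lifts of one singular simplex $\tau$ in $V$.
For fixed $q$, the complex $C_q(W_\ast)$ is therefore a direct sum over all liftable $q$-simplices $\tau$.
Each summand has the homology of a point, since prefixing a fixed lift of $\tau$ is a contracting homotopy.
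Hence the total complex has the same homology as $A_\ast$.
Filtering it by $p$ bounds the dimension of its $m$-th homology by $\sum_{p+q=m}\bb_q(W_p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:proj}]
The set $\rho(\Sigma)$ is semialgebraic, so Lemma~\ref{le:between} gives $K \subset \rho(\Sigma) \subset V$.
Let $X$ be the disjoint union of the boxes from Lemma~\ref{le:coverproj}, of which there are at most $3^{k+n}$, and
let $\pi:\> X \to V$ be induced by $\rho$.
If $\x \in \Int B_j$, then keeping the last $r$ coordinates of $\x$ fixed gives a section of $\pi$ near $\rho(\x)$.
Thus Lemma~\ref{le:descent} applies.

The space $W_p$ is the disjoint union of at most $3^{(p+1)(k+n)}$ sets
$$\{(\x_0, \ldots, \x_p) \in B_{j_0} \times \cdots \times B_{j_p}|\> \rho(\x_0)= \cdots =\rho(\x_p)\}.$$
For each factor write the equations from the proof of Lemma~\ref{le:quadratic}, with $s=1$ and in separate
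variables, and add the linear equations $\rho(\x_0)= \cdots =\rho(\x_p)$.
As in that proof, the total Betti number of the set is at most $3^{(p+1)(k+2n)}$.
Consequently,
$$\bb_m(\rho(\Sigma))=\bb_m(V) \le (m+1)\,3^{(m+1)(2k+3n)} \le 9^{(m+1)(k+2n)}.$$
\end{proof}

\section{Applications}\label{sec:appl}

Theorems~\ref{th:main} and \ref{th:proj} can be used wherever (\ref{eq:GV}) and (\ref{eq:GVproj}) can.
We apply them to one more problem, which shows that their dependence on $m$ is of the right order.

\subsection*{``Selected coordinate''}

Fix positive integers $m$ and $N$, and let $E:=\{1, \ldots, N\}$.
\medskip

{\em Given real numbers $t_0, \ldots, t_m, x_0, \ldots, x_m$, decide whether some $t_i$ is non-zero and, for the
first such index $i$, the number $x_i$ lies outside $E$.}
\medskip

Testing $t_0, \ldots, t_m$ in turn, and then running one binary search, gives a tree of height at most
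$m+1+2\lceil \log_2(N+1) \rceil$.

Let $\Sigma \subset \Real^{2m+2}$ be the set of accepted inputs, and let $\rho$ forget $t_0, \ldots, t_m$.
Then $\rho(\Sigma)=\Real^{m+1} \setminus E^{m+1}$, which is homotopy equivalent to a wedge of $N^{m+1}$ spheres of
dimension $m$.
The map $\Sigma \to \rho(\Sigma)$ has the continuous section $t_i={\rm dist}(x_i,E)$.
Hence
$$\bb_m(\Sigma) \ge \bb_m(\rho(\Sigma))=N^{m+1}.$$
By Theorem~\ref{th:main}, every tree for this problem has height at least $\log_9 N-2$.
For $N \ge 2^m$ and $N \to \infty$ this matches the upper bound up to an absolute constant factor.

Now suppose that an inequality
$$k \ge \frac{\log_2 \bb_m(\Sigma)}{\varphi(m)}-\psi(m,n),$$
with some positive functions $\varphi$ and $\psi$, holds for all trees.
Fixing $m$ and letting $N \to \infty$ in the example gives $\varphi(m) \ge (m+1)/2$.
The same is true with $\rho(\Sigma)$ in place of $\Sigma$.
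So in neither theorem can the denominator be replaced by $o(m)$.
In particular, Yao's bound does not extend to singular Betti numbers of arbitrary semialgebraic sets.

\end{document}
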